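\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{oques}[theorem]{Open Question}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Automorphism Groups and Isomorphism for\\ Ordered Sets of Dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use comparabilities that automorphisms cannot detect to lower the dimension of an ordered set. In this way we prove that every finite group is the automorphism group of an ordered set of dimension $3$ and height $1$, and that isomorphism of such ordered sets is as hard as graph isomorphism. Both statements also hold for the comparability graphs of these sets and for lattices of dimension $3$. This settles the one dimension that was left open by Klav\'{\i}k and Zeman.
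\end{abstract}

\section{Introduction}

All ordered sets, graphs and groups considered here are finite, except for $\R^d$, which carries the componentwise order. The {\bf dimension} of an ordered set $P$ is the least $d$ such that $P$ is isomorphic to a subset of $\R^d$. Equivalently, it is the least number of linear orders whose intersection is the order of $P$ (see \cite{DM,Trotter}). The {\bf height} of $P$ is one less than the size of a longest chain. The {\bf comparability graph} of $P$ joins two distinct elements iff they are comparable. A class of structures is {\bf universal} iff every finite group is isomorphic to the automorphism group of one of its members. It is {\bf GI-complete} iff its isomorphism problem and the graph isomorphism problem reduce to each other in polynomial time.

Ordered sets form a universal class by a theorem of Birkhoff \cite{Birkhoff}. Klav\'{\i}k and Zeman \cite{KZ1,KZ2} examined how this depends on the dimension. They determined the automorphism groups of the comparability graphs of dimension at most $2$, which are not universal and for which isomorphism can be tested in polynomial time \cite{Colbourn}. They also proved that the comparability graphs of dimension at most $4$ are universal and GI-complete. Their work leaves the following.

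\begin{oques}
\label{question}
{\bf (The Dimension 3 Problem.)}
Are the ordered sets of dimension at most $3$, and their comparability graphs, universal? Are they GI-complete?
\end{oques}

We answer both parts affirmatively. To our knowledge, $4$ was the smallest dimension for which either statement was known.

The examples of Klav\'{\i}k and Zeman are subdivisions of graphs, and this approach stops at dimension $4$. By Schnyder's theorem \cite{Schnyder}, the vertex-edge incidence order of a graph has dimension at most $3$ iff the graph is planar, and planar graphs are not universal \cite{Babai74}. Crossover gadgets placed at the crossings of a drawing are of no direct help, because an automorphism need not preserve the drawing.

Our way around this obstacle comes from Schr\"oder's work \cite{Schroeder} on the Automorphism Conjecture. He partitions an ordered set into antichains called frames, and he analyzes the automorphism group through the graph that records which orbits are partly, but not completely, comparable. A perfect matching between two frames passes the action of an automorphism from one to the other. A complete set of comparabilities passes on nothing. Schr\"oder uses these facts to take a given automorphism group apart. We use them to keep the group fixed while the order is changed: we build a long path of matched frames and then add complete sets of comparabilities between certain frames. Adding complete joins between classes of vertices is also a familiar device in GI-completeness proofs, see \cite{LB,UTN}. What is new here is that one fixed pattern of joins allows the strands of the path to be rearranged arbitrarily inside $\R^3$.

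Section \ref{framesec} associates an ordered set $P(\Gamma)$ with a graph $\Gamma$, and Proposition \ref{sameisos} shows that this construction neither creates nor destroys isomorphisms. Section \ref{coordsec} reduces the dimension of $P(\Gamma)$ to a condition on pairs that consist of a minimal and a maximal element. The central step is Proposition \ref{exchange} in Section \ref{exchangesec}, where explicit coordinates exchange two blocks of strands. In Section \ref{mainsec}, repeated exchanges embed $P(\Gamma)$ in $\R^3$, and Theorem \ref{main} answers Open Question \ref{question}, even for height $1$. Section \ref{latticesec} transfers the result to lattices. Section \ref{logicsec} shows that no fixed dimension of the Weisfeiler--Leman algorithm identifies all ordered sets of dimension $3$.

\section{Locked Frames and Free Comparabilities}
\label{framesec}

We need Schr\"oder's frames only for ordered sets of height $1$. As in \cite{Schroeder}, a frame need not be a single orbit.

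\begin{define}
(Compare with Section 3 of \cite{Schroeder}.)
A {\bf two-level set} is an ordered set of height $1$ without isolated points. It is {\bf framed} iff it is partitioned into sets $Z_0,\ldots,Z_m$, the {\bf frames}, such that $Z_t$ consists of minimal elements for even $t$ and of maximal elements for odd $t$. A {\bf frame isomorphism} between two framed sets is an order isomorphism that maps, for every $t$, the $t$-th frame onto the $t$-th frame.
\end{define}

For subsets $X$ and $Y$, we write $X<Y$ iff $x<y$ for all $x\in X$ and $y\in Y$. The first lemma says that frame isomorphisms cannot tell this situation from the absence of all comparabilities between two frames.

\begin{lem}
\label{free}
Let $P$ and $P'$ be framed two-level sets with frames $Z_0,\ldots,Z_m$ and $Z'_0,\ldots,Z'_m$. Let $J$ be a set of pairs $(s,t)$, with $s$ even and $t$ odd, for which there are no comparabilities between $Z_s$ and $Z_t$ and none between $Z'_s$ and $Z'_t$. Obtain $P^J$ and $(P')^J$ by adding $Z_s<Z_t$ and $Z'_s<Z'_t$, respectively, for all $(s,t)\in J$. Then the frame isomorphisms $P\to P'$ are exactly the frame isomorphisms $P^J\to (P')^J$.
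\end{lem}

{\bf Proof.}
The new relations are orders, because every strict comparability still leads from an even frame to an odd frame. Let $\alpha$ be a bijection that maps each $Z_t$ onto $Z'_t$, and let $a\in Z_s$ and $b\in Z_t$. If $(s,t)\in J$, then the statements $a<b$ and $\alpha(a)<\alpha(b)$ are both false before the change and both true after it. If $(s,t)\notin J$, then neither statement is affected.
\qed

Call a nonempty simple graph {\bf admissible} iff all its vertices have degree at least $2$.

\begin{define}
\label{Sdef}
Let $\Gamma=(V,E)$ be admissible. A {\bf wire} is a pair $(x,e)$ with $x\in e\in E$. Let $W$ be the set of wires and let $n:=|W|=2|E|$. The framed set $S(\Gamma)$ has the frames
$$Z_0:=V,\qquad Z_t:=\{z_t(w):w\in W\}\quad (1\leq t\leq 8n+2),\qquad Z_{8n+3}:=E,$$
where the $z_t(w)$ are distinct new elements. Its strict comparabilities are, for each wire $w=(x,e)$, those of the fence
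$$x<z_1(w)>z_2(w)<z_3(w)>\cdots>z_{8n+2}(w)<e.$$
\end{define}

Consecutive frames among $Z_1,\ldots,Z_{8n+2}$ are joined by perfect matchings. Hence they are locked together, like the levels of the max-locked sets in Section 2 of \cite{Schroeder}.

\begin{lem}
\label{locked}
Let $\Gamma$ and $\Gamma'$ be admissible graphs with equally many edges. Restriction to $V$ is a bijection from the frame isomorphisms $S(\Gamma)\to S(\Gamma')$ to the isomorphisms $\Gamma\to\Gamma'$.
\end{lem}

{\bf Proof.}
Let $\alpha$ be a frame isomorphism. Because it preserves the matchings, there is a single bijection $\beta$ between the two sets of wires such that $\alpha(z_t(w))=z_t(\beta(w))$ for all $w$ and all $1\leq t\leq 8n+2$. The comparabilities at the ends of the fences give $\beta(x,e)=(\alpha(x),\alpha(e))$. Thus $\alpha$ preserves incidence between vertices and edges. Therefore $\alpha|_V$ is a graph isomorphism, and it determines $\alpha|_E$, $\beta$ and $\alpha$. Conversely, the same formulas extend any graph isomorphism to a frame isomorphism.
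\qed

\begin{define}
\label{Pdef}
The framed set $P(\Gamma)$ is obtained from $S(\Gamma)$ by adding the comparabilities
$$Z_{8r+2}<Z_{8r+7}\qquad (r=0,\ldots,n-1).$$
The elements of these $2n$ frames are called {\bf marked}.
\end{define}

No choices enter this definition. In particular, it involves no drawing of $\Gamma$ and no ordering of the wires.

\begin{lem}
\label{recognize}
Let $\Gamma$ and $\Gamma'$ be admissible. If $\alpha$ is an isomorphism from the comparability graph of $P(\Gamma)$ to that of $P(\Gamma')$, then $\Gamma$ and $\Gamma'$ have equally many edges and $\alpha$ is a frame isomorphism.
\end{lem}

{\bf Proof.}
We recover $n$ and the frames from the comparability graph. Marked elements have degree $n+2$. Elements of $V$ have degree at most $|E|<n$, and all other elements have degree $2$. So the maximum degree determines $n$, and the marked elements are those of maximum degree. No two marked frames are consecutive. Hence deleting all edges between marked elements leaves the comparability graph $H$ of $S(\Gamma)$.

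Now delete the marked elements from $H$. Each $x\in V$ becomes the center of a component that is a star with at least two leaves. Every other component is a path. It has $4$ or $2$ vertices if it lies between two marked frames, and it has $7$ vertices if it contains an element of $E$. Thus $V$ is the set of centers of the components of diameter $2$. Finally, $Z_t$ is the set of elements at distance $t$ from $V$ in $H$.

Consequently, $\alpha$ preserves the frames. Because the parity of the frames determines the direction of each comparability, $\alpha$ is an order isomorphism.
\qed

\begin{prop}
\label{sameisos}
For admissible graphs $\Gamma$ and $\Gamma'$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ and $\Gamma'$ are isomorphic.
\item $P(\Gamma)$ and $P(\Gamma')$ are isomorphic.
\item The comparability graphs of $P(\Gamma)$ and $P(\Gamma')$ are isomorphic.
\end{enumerate}
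Moreover, $P(\Gamma)$ and its comparability graph have the same automorphism group, and this group is isomorphic to $\Aut(\Gamma)$.
\end{prop}

{\bf Proof.}
By Lemma \ref{recognize}, the isomorphisms of the comparability graphs, the order isomorphisms and the frame isomorphisms from $P(\Gamma)$ to $P(\Gamma')$ are the same maps, and there are none unless the numbers of edges agree. By Lemmas \ref{free} and \ref{locked}, restriction to $V$ is a bijection from these maps to the isomorphisms $\Gamma\to\Gamma'$. For $\Gamma=\Gamma'$, restriction is also a group homomorphism.
\qed

\begin{remark}
{\rm
The set $S(\Gamma)$ is the incidence order of a subdivision of $\Gamma$. By Schnyder's theorem, its dimension is at least $4$ whenever $\Gamma$ is not planar. So the added comparabilities are indispensable for Theorem \ref{dim3} below.
}
\end{remark}

\section{Coordinates for Two-Level Sets}
\label{coordsec}

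For an element $a$ of a two-level set, let $N(a)$ be the set of its neighbors in the comparability graph.

\begin{define}
A {\bf coordinate system} for a two-level set $P$ is a map $\varphi=(\varphi_1,\varphi_2,\varphi_3):P\to\R^3$ such that, for every minimal $p$ and every maximal $q$, we have $p<q$ iff $\varphi(p)\leq\varphi(q)$. We call $P$ {\bf nest-free} iff $|N(a)|\geq 2$ for all $a$, and $N(a)\not\subseteq N(b)$ for all $a\neq b$.
\end{define}

A coordinate system is not required to treat two minimal elements, or two maximal elements, correctly. For nest-free sets it does so automatically.

\begin{lem}
\label{embedding}
Every coordinate system $\varphi$ for a nest-free two-level set is an order embedding into $\R^3$.
\end{lem}

{\bf Proof.}
Let $a\neq b$ and $\varphi(a)\leq\varphi(b)$. We must show that $a<b$. If both elements are minimal, then $N(b)\subseteq N(a)$, and if both are maximal, then $N(a)\subseteq N(b)$. So neither case occurs. If $a$ is maximal and $b$ is minimal, choose $p\in N(a)\setminus\{b\}$. Then $\varphi(p)\leq\varphi(b)$, which we have just excluded. Hence $a$ is minimal and $b$ is maximal, and $a<b$ holds by definition.
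\qed

\begin{lem}
\label{nestfree}
For every admissible $\Gamma$, the set $P(\Gamma)$ is nest-free.
\end{lem}

{\bf Proof.}
Write $N_S$ for neighborhoods in $S(\Gamma)$ and $N$ for neighborhoods in $P(\Gamma)$. In $S(\Gamma)$, every element has at least two neighbors and two distinct elements have at most one common neighbor. Suppose that $a\neq b$ and $N(a)\subseteq N(b)$. Then some $c\in N_S(a)$ lies in $N(b)\setminus N_S(b)$. Thus $b\in Z_s$ and $c\in Z_t$ for two marked frames with $|s-t|=5$, and
$$N(b)\subseteq Z_{s-1}\cup Z_{s+1}\cup Z_t.$$
Now $a\in Z_{t-1}\cup Z_{t+1}$, so the second element of $N_S(a)$ lies in $Z_{t-2}\cup Z_{t+2}$. Because $s-1$ and $s+1$ differ from $t$ by $4$ or $6$, this element is not in $N(b)$, a contradiction.
\qed

\section{Exchanging Blocks of Wires}
\label{exchangesec}

We will construct coordinates for $P(\Gamma)$ eight frames at a time. Throughout, the current ends of the wires are kept in the following position.

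\begin{define}
\label{exposedef}
Let $P$ be a two-level set with distinct minimal elements $p(w)$, $w\in W$, called {\bf terminals}, and let $\prec$ be a linear order on $W$. A coordinate system $\varphi$ {\bf exposes the terminals in the order $\prec$} iff the following hold.
\begin{enumerate}
\item If $w\prec w'$, then $\varphi_1(p(w))<\varphi_1(p(w'))$ and $\varphi_3(p(w))>\varphi_3(p(w'))$.
\item All terminals have the same second coordinate, and every other element has a larger second coordinate.
\end{enumerate}
\end{define}

\begin{define}
Let $P$ be a two-level set with terminals $p_0(w)$, $w\in W$. The {\bf extension} of $P$ is obtained by adding, for each $w\in W$, minimal elements $p_1(w),\ldots,p_4(w)$ and maximal elements $q_1(w),\ldots,q_4(w)$, with exactly the following new comparabilities.
\begin{enumerate}
\item $p_{j-1}(w)<q_j(w)>p_j(w)$ for all $w\in W$ and $j=1,2,3,4$.
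\item $p_0(w')<q_3(w)$ for all $w,w'\in W$.
\end{enumerate}
The terminals of the extension are the elements $p_4(w)$.
\end{define}

The extension treats all wires alike, but its coordinate systems need not do so. If a linear order on $W$ is cut into three consecutive, possibly empty, intervals $A$, $B$ and $C$, we denote it by $ABC$. The order $ACB$ lists first $A$, then $C$, then $B$, and leaves the order within each interval unchanged.

\begin{prop}
\label{exchange}
If $P$ has a coordinate system that exposes its terminals in the order $ABC$, then the extension of $P$ has a coordinate system that exposes its terminals in the order $ACB$.
\end{prop}

{\bf Proof.}
For the $i$-th wire $w$ in the order $ABC$, set
$$u=u(w):=\frac{i}{|W|+1},\qquad v=v(w):=1-u.$$
Both numbers lie in $(0,1)$. For a second wire $w'$, we write $u'$ and $v'$. Note that $u'\leq u$ and $v'\leq v$ together imply $w'=w$. Call the non-terminal elements of $P$ {\bf old}.

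\medskip
{\em Step 1: The coordinates.}
Applying a strictly increasing function to one coordinate preserves coordinate systems. By part 1 of Definition \ref{exposedef}, we can therefore assume that $p_0(w)$ has first coordinate $1+u$ and third coordinate $2+v$, and that all old elements lie in the box
$$\Omega:=(1,2)\times(5,6)\times(2,3).$$
By part 2, the second coordinates of the terminals are smaller than those of all maximal elements of $P$. We may thus replace them with arbitrary numbers below $5$ and still have a coordinate system for $P$. We now give the $p_0(w)$ and the new elements the coordinates in Table \ref{coordtable}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 & $w\in A$ & $w\in B$ & $w\in C$\\
\hline\hline
$p_0(w)$ & $(1+u,\ 2+v,\ 2+v)$ & $(1+u,\ 2+v,\ 2+v)$ & $(1+u,\ 2+u,\ 2+v)$\\
$p_1(w)$ & $(v,\ 2+v,\ 5+u)$ & $(v,\ 2+v,\ 5+u)$ & $(4+v,\ 2+u,\ 1+u)$\\
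$p_2(w)$ & $(v,\ 4+u,\ 4+v)$ & $(v,\ 4+u,\ 4+v)$ & $(3+u,\ 3+v,\ 1+u)$\\
$p_3(w)$ & $(2+u,\ 1+v,\ 4+v)$ & $(2+v,\ 4+u,\ v)$ & $(3+u,\ 1+u,\ 3+v)$\\
$p_4(w)$ & $(2+u,\ 0,\ 6+v)$ & $(6+u,\ 0,\ v)$ & $(5+u,\ 0,\ 3+v)$\\
\hline
$q_1(w)$ & $(1+u,\ 2+v,\ 5+u)$ & $(1+u,\ 2+v,\ 5+u)$ & $(4+v,\ 2+u,\ 2+v)$\\
$q_2(w)$ & $(v,\ 4+u,\ 5+u)$ & $(v,\ 4+u,\ 5+u)$ & $(4+v,\ 3+v,\ 1+u)$\\
$q_3(w)$ & $(2+u,\ 4+u,\ 4+v)$ & $(2+v,\ 4+u,\ 4+v)$ & $(3+u,\ 3+v,\ 3+v)$\\
$q_4(w)$ & $(2+u,\ 1+v,\ 6+v)$ & $(6+u,\ 4+u,\ v)$ & $(5+u,\ 1+u,\ 3+v)$\\
\hline
\end{tabular}
\caption{Coordinates for the extension.}
\label{coordtable}
\end{table}

In the rest of the proof, we identify elements with their coordinate vectors.

\medskip
{\em Step 2: The required comparabilities hold.}
In each column, $q_j(w)$ is the componentwise maximum of $p_{j-1}(w)$ and $p_j(w)$. Moreover, $p_0(w')\leq(2,3,3)\leq q_3(w)$ for all $w$ and $w'$.

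\medskip
{\em Step 3: Old and new elements do not interfere.}
Every $q_j(w)$ has second coordinate less than $5$, so it is above no point of $\Omega$. Every $p_j(w)$ with $j\geq1$ has first coordinate greater than $2$ or third coordinate greater than $3$, so it is below no point of $\Omega$.

\medskip
{\em Step 4: There are no further inequalities $p_i(w')\leq q_j(w)$.}
Such an inequality implies the same inequality for the vectors of integer parts. Superscripts will indicate the blocks to which $w'$ belongs. The integer parts of the minimal elements are as follows.
$$
\begin{array}{lll}
p_0:\ (1,2,2) & & \\
p_1^{AB}:\ (0,2,5) & p_1^{C}:\ (4,2,1) & \\
p_2^{AB}:\ (0,4,4) & p_2^{C}:\ (3,3,1) & \\
p_3^{A}:\ (2,1,4) & p_3^{B}:\ (2,4,0) & p_3^{C}:\ (3,1,3)\\
p_4^{A}:\ (2,0,6) & p_4^{B}:\ (6,0,0) & p_4^{C}:\ (5,0,3)
\end{array}
$$
For each $q_j(w)$, Table \ref{checktable} lists all minimal elements that pass this test. An entry followed by $[k,\ell]$ agrees with $q_j(w)$ in the integer parts of coordinates $k$ and $\ell$, and these two coordinates yield $u'\leq u$ and $v'\leq v$. For such an entry we obtain $w'=w$ and $i\in\{j-1,j\}$, so the inequality is a required one.

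\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|}
\hline
 & $w$ in & integer parts & minimal elements that pass the test\\
\hline\hline
$q_1$ & $A\cup B$ & $(1,2,5)$ & $p_0$ (a),\quad $p_1^{AB}\,[2,3]$\\
$q_1$ & $C$ & $(4,2,2)$ & $p_0$ (b),\quad $p_1^{C}\,[1,2]$\\
\hline
$q_2$ & $A\cup B$ & $(0,4,5)$ & $p_1^{AB}\,[1,3]$,\quad $p_2^{AB}\,[1,2]$\\
$q_2$ & $C$ & $(4,3,1)$ & $p_1^{C}\,[1,3]$,\quad $p_2^{C}\,[2,3]$\\
\hline
$q_3$ & $A$ & $(2,4,4)$ & $p_0$,\quad $p_2^{AB}\,[2,3]$,\quad $p_3^{A}\,[1,3]$,\quad $p_3^{B}$ (c)\\
$q_3$ & $B$ & $(2,4,4)$ & $p_0$,\quad $p_2^{AB}\,[2,3]$,\quad $p_3^{B}\,[1,2]$,\quad $p_3^{A}$ (d)\\
$q_3$ & $C$ & $(3,3,3)$ & $p_0$,\quad $p_2^{C}\,[1,2]$,\quad $p_3^{C}\,[1,3]$\\
\hline
$q_4$ & $A$ & $(2,1,6)$ & $p_3^{A}\,[1,2]$,\quad $p_4^{A}\,[1,3]$\\
$q_4$ & $B$ & $(6,4,0)$ & $p_3^{B}\,[2,3]$,\quad $p_4^{B}\,[1,3]$\\
$q_4$ & $C$ & $(5,1,3)$ & $p_3^{C}\,[2,3]$,\quad $p_4^{C}\,[1,3]$\\
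\hline
\end{tabular}
\caption{The candidates for an inequality $p_i(w')\leq q_j(w)$.}
\label{checktable}
\end{table}

The entries $p_0$ in the rows for $q_3$ are required comparabilities, too. Four entries remain.
\begin{enumerate}
\item[(a)] The first coordinate gives $u'\leq u$, so $w'\in A\cup B$. Then the second coordinate gives $v'\leq v$. Hence $w'=w$.
\item[(b)] The third coordinate gives $v'\leq v$, so $w'\in C$. Then the second coordinate gives $u'\leq u$. Hence $w'=w$.
\item[(c)] The second coordinate gives $u'\leq u$, which is impossible for $w\in A$ and $w'\in B$.
\item[(d)] The third coordinate gives $v'\leq v$, which is impossible for $w\in B$ and $w'\in A$.
\end{enumerate}
By Steps 1--4, we have a coordinate system for the extension.

\medskip
{\em Step 5: The new terminals are exposed.}
The $p_4(w)$ have second coordinate $0$, and all other second coordinates are positive. On $A$, $C$ and $B$, in this order, the first coordinate of $p_4(w)$ is $2+u$, $5+u$ and $6+u$, and the third coordinate is $6+v$, $3+v$ and $v$. Thus, along the order $ACB$, the first coordinate increases strictly and the third decreases strictly.
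\qed

\section{Universality and GI-Completeness in Dimension 3}
\label{mainsec}

At one end of $P(\Gamma)$, the wires must be grouped by their vertices. At the other end, they must be grouped by their edges. Proposition \ref{exchange} lets us sort them on the way.

\begin{theorem}
\label{dim3}
Let $\Gamma=(V,E)$ be admissible. Then $P(\Gamma)$ has height $1$, dimension $3$ and $O(|E|^2)$ elements. Both $P(\Gamma)$ and an embedding of it into $\mathbb{Z}^3$ can be computed from $\Gamma$ in polynomial time.
\end{theorem}

{\bf Proof.}
The set $P(\Gamma)$ has height $1$ and $|V|+|E|+n(8n+2)$ elements, where $|V|\leq|E|$ and $n=2|E|$. For $0\leq r\leq n$, let $P_r$ be the ordered subset $Z_0\cup\cdots\cup Z_{8r+2}$ of $P(\Gamma)$, with terminals $z_{8r+2}(w)$. For $r<n$, the set $P_{r+1}$ is the extension of $P_r$, with
$$p_j(w)=z_{8r+2+2j}(w),\qquad q_j(w)=z_{8r+1+2j}(w).$$

Number the wires $w_1,\ldots,w_n$ so that, for each vertex $x$, the wires $(x,e)$ are the $w_i$ with $i$ in an interval $a_x\leq i\leq b_x$. Then
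$$\varphi(x):=(a_x,1,-b_x),\qquad \varphi(z_1(w_i)):=(i,1,-i),\qquad \varphi(z_2(w_i)):=(i,0,-i)$$
defines a coordinate system for $P_0$ that exposes the terminals in the order $w_1,\ldots,w_n$.

Fix a linear order $\prec$ on $W$ in which the two wires of each edge are consecutive. We claim that each $P_r$ has a coordinate system that exposes the terminals in an order whose first $r$ wires are the first $r$ wires of $\prec$, in the same order. This holds for $r=0$. Suppose it holds for some $r<n$. In the current order, let $A$ consist of the first $r$ wires, let $C$ be the final interval that starts with the $(r+1)$-st wire of $\prec$, and let $B$ be the interval between them. Proposition \ref{exchange} then proves the claim for $r+1$.

We thus have a coordinate system $\varphi$ for $P_n$ that exposes the terminals in the order $\prec$. For $e\in E$, let $\varphi(e)$ be the componentwise maximum of the coordinate vectors of the two terminals below $e$. By part 2 of Definition \ref{exposedef}, no non-terminal of $P_n$ is mapped below $\varphi(e)$. By part 1, and because the two wires of $e$ are consecutive, no third terminal is mapped below $\varphi(e)$. Hence $\varphi$ is a coordinate system for $P(\Gamma)$. By Lemmas \ref{embedding} and \ref{nestfree}, it is an order embedding into $\R^3$.

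The dimension is not less than $3$, because, for any wire $w$, the elements $z_2(w),\ldots,z_7(w)$ form a $6$-element crown, which has dimension $3$ (see \cite{Trotter}).

Finally, only the relative order of the values in each coordinate matters. We can therefore replace these values with their ranks after each of the $n$ steps. This yields integer coordinates in polynomial time.
\qed

\begin{theorem}
\label{main}
The ordered sets of dimension $3$ and height $1$ are universal and GI-complete, and so are their comparability graphs. Both isomorphism problems remain GI-complete when the input includes embeddings of the ordered sets into $\mathbb{Z}^3$.
\end{theorem}

{\bf Proof.}
Let $G$ be a finite group. By a theorem of Frucht \cite{Frucht}, there is a $3$-regular graph $\Gamma$ with $\Aut(\Gamma)\cong G$. By Proposition \ref{sameisos} and Theorem \ref{dim3}, the set $P(\Gamma)$ has dimension $3$ and height $1$, and both it and its comparability graph have automorphism group isomorphic to $G$.

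For a nonempty graph $\Gamma$, obtain $\Gamma^+$ by adding two new vertices, each adjacent to all other vertices. Then $\Gamma^+$ is admissible. Deleting any two vertices of $\Gamma^+$ that are adjacent to all others leaves a copy of $\Gamma$, so $\Gamma^+$ determines $\Gamma$ up to isomorphism. By Proposition \ref{sameisos} and Theorem \ref{dim3}, the map $\Gamma\mapsto P(\Gamma^+)$ is a polynomial-time reduction from graph isomorphism to either problem, and it supplies the embeddings. The converse reductions exist because isomorphism of directed graphs reduces to isomorphism of graphs.
\qed

The last part of Theorem \ref{main} is worth noting because it is NP-complete to decide whether an ordered set has dimension at most $3$ \cite{Yannakakis}.

\begin{remark}
{\rm
The dimension in Theorem \ref{main} cannot be lowered. Isomorphism of ordered sets of dimension at most $2$ is decidable in polynomial time \cite{SV}. Moreover, if such a set has a nontrivial automorphism, then it has one of order $2$, so its automorphism group is never cyclic of order $3$.

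For the reader's convenience, we recall how this follows from Gallai's decomposition \cite{Gallai}. Take a smallest order-autonomous subset (module) $M$ that has a nontrivial automorphism $\alpha$. The parts of the decomposition of $M$ have no nontrivial automorphisms, so $\alpha$ moves a part. Hence $M$ is not a linear sum. If $M$ is disconnected, we can swap two isomorphic components. Otherwise the quotient is indecomposable, and its incomparability graph has exactly two transitive orientations. Then $\alpha^2$ preserves each of them, hence a linear extension of the quotient, and so $\alpha^2$ is the identity. In both cases, the automorphism of order $2$ extends by the identity outside $M$.
}
\end{remark}

\section{Lattices of Dimension 3}
\label{latticesec}

The Dedekind--MacNeille completion is known to preserve dimension (see \cite{Trotter}). For $P(\Gamma)$, the completion adds very few elements, and we can treat it directly.

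\begin{define}
Let $\Gamma$ be admissible and let $X$ be the set of minimal elements of $P(\Gamma)$. We define $L(\Gamma)$ to consist of $X$ and all intersections of sets $N(q)$ with $q$ maximal in $P(\Gamma)$, ordered by inclusion.
\end{define}

Because $L(\Gamma)$ has a largest element and is closed under intersections, it is a lattice.

\begin{lem}
\label{members}
The elements of $L(\Gamma)$ are $\emptyset$, the singletons in $X$, the frames $Z_{8r+2}$ with $0\leq r<n$, the sets $N(q)$ with $q$ maximal, and $X$.
\end{lem}

{\bf Proof.}
By Lemma \ref{nestfree}, for $p\in X$ we have $\{p\}=\bigcap_{q>p}N(q)$. So the singletons and $\emptyset$ belong to $L(\Gamma)$. Now let $q\neq q'$ be maximal. If $q$ is not marked, then $|N(q)|=2$, and Lemma \ref{nestfree} gives $|N(q)\cap N(q')|\leq1$. If $q\in Z_{8r+7}$ and $q'\in Z_{8r'+7}$, then $N(q)\cap N(q')$ equals $Z_{8r+2}$ for $r=r'$ and is empty for $r\neq r'$. Hence the listed sets all belong to $L(\Gamma)$, and no others do.
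\qed

\begin{theorem}
\label{lattices}
The lattices of dimension $3$ and height $4$ are universal and GI-complete.
\end{theorem}

{\bf Proof.}
By Lemma \ref{members}, the lattice $L(\Gamma)$ has height $4$ and can be computed in polynomial time. Its atoms are the singletons, and, by Lemma \ref{nestfree}, its coatoms are the sets $N(q)$. The atoms and coatoms thus form a copy of $P(\Gamma)$. Every lattice isomorphism $L(\Gamma)\to L(\Gamma')$ restricts to an isomorphism $P(\Gamma)\to P(\Gamma')$, and it is determined by this restriction because every element is a join of atoms. Conversely, every isomorphism $P(\Gamma)\to P(\Gamma')$ induces a lattice isomorphism. In view of the proof of Theorem \ref{main}, it remains to embed $L(\Gamma)$ into $\R^3$.

Let $\varphi$ be the embedding from Theorem \ref{dim3}. For nonempty $K\in L(\Gamma)$, let $\psi(K)$ be the componentwise maximum of $\varphi[K]$. Let $\psi(\emptyset)$ be a point strictly below all points of $\varphi[X]$. Then $\psi$ is order-preserving. If $K\neq\emptyset$ and $p\in X\setminus K$, there is a maximal $q$ with $K\subseteq N(q)$ and $p\notin N(q)$. We obtain $\psi(K)\leq\varphi(q)$ and $\varphi(p)\not\leq\varphi(q)$, so $\varphi(p)\not\leq\psi(K)$. Therefore
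$$K=\{p\in X:\varphi(p)\leq\psi(K)\}$$
for all $K\in L(\Gamma)$, and $\psi(K)\leq\psi(K')$ implies $K\subseteq K'$.
\qed

\section{A Lower Bound for the Weisfeiler--Leman Algorithm}
\label{logicsec}

The construction also gives a lower bound that does not depend on the complexity of graph isomorphism.

The {\bf bijective $k$-pebble game} is played on two graphs with $k$ pairs of pebbles. In each round, Spoiler picks up a pair, Duplicator names a bijection between the vertex sets, and Spoiler places the pair on a vertex and its image. Duplicator wins iff the pebbled vertices always define a partial isomorphism. We write $\Gamma\equiv_k\Gamma'$ iff Duplicator has a winning strategy. For $k\geq3$, this holds iff the $(k-1)$-dimensional Weisfeiler--Leman algorithm does not distinguish the two graphs \cite{CFI,Hella}.

On comparability graphs of dimension at most $2$, a fixed $k$ suffices to decide isomorphism, by \cite{Grussien}. For graphs in general, Cai, F\"urer and Immerman \cite{CFI} constructed, for every $k$, nonisomorphic graphs $\Gamma\equiv_k\Gamma'$ with $O(k)$ vertices and edges.

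\begin{theorem}
For every $k$, there are two ordered sets of dimension $3$ and height $1$ with $O(k^2)$ elements whose comparability graphs $H$ and $H'$ are not isomorphic and satisfy $H\equiv_k H'$.
\end{theorem}

{\bf Proof.}
Take nonisomorphic graphs $\Gamma\equiv_{2k}\Gamma'$ with $O(k)$ vertices and edges. Passing to $\Gamma^+$ and $(\Gamma')^+$ preserves these properties, so we can assume that both graphs are admissible. They have equally many edges. Let $H$ and $H'$ be the comparability graphs of $P(\Gamma)$ and $P(\Gamma')$. By Proposition \ref{sameisos}, they are not isomorphic.

Describe each element of $P(\Gamma)$ by its frame and an ordered pair of vertices: use $(x,x)$ for $x\in V$, use $(x,y)$ for $z_t(x,\{x,y\})$, and use either orientation for an edge in $E$. Whether two elements are equal or comparable depends only on their frames and on the equalities among the four describing vertices. Duplicator simulates each pebble on $H$ by two pebbles on $\Gamma$, which mark a describing pair, and likewise for $H'$ and $\Gamma'$.

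When Spoiler picks up a pair of pebbles, Duplicator picks up the two corresponding pairs. Her winning strategy provides a bijection $f$ for the first of them and, for each choice of $x$, a bijection $f_x$ for the second. Then $F(x,y):=(f(x),f_x(y))$ is a bijection between the ordered pairs of vertices. It preserves equality and adjacency of the two entries, and their negations, because all resulting positions are winning. Thus $F$ induces a bijection between the $t$-th frames for each $t\leq 8n+2$.

On oriented edges, $F$ defines a $2$-regular bipartite multigraph between $E$ and $E'$. A perfect matching in this multigraph gives a bijection $E\to E'$ such that $F$ maps some orientation of each edge to an orientation of its image. Duplicator names the union of all these bijections. Whichever element Spoiler chooses, she places her two pairs of pebbles on a describing pair and its image under $F$, using the orientation just found if the element is an edge. The simulated position remains winning, so the pebbles on $H$ and $H'$ define a partial isomorphism.
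\qed

\section{Conclusion}

Theorem \ref{main} completes the classification by dimension. Ordered sets of dimension at most $2$ have restricted automorphism groups and a polynomial-time isomorphism test. From dimension $3$ on, they are as general as graphs in both respects, even at height $1$. The proof rests on the fact that the complete comparabilities of Definition \ref{Pdef} leave the automorphisms alone while they permit the exchange in Proposition \ref{exchange}.

Two questions remain open. First, the number of orbits of $P(\Gamma)$ grows with $\Gamma$. When the dimension is not restricted, a bounded number of orbits suffices to represent every finite group by an ordered set \cite{Babai80,MS}, and, by recent work of Du, Lucchini, Morris and Spiga \cite{DLMS}, even by a lattice. We do not know whether a bounded number of orbits suffices in dimension $3$. Second, the lattices in Theorem \ref{lattices} have height $4$. In a lattice of height $3$, two atoms have at most one coatom above both of them, which rules out the joins used here. We do not know whether lattices of dimension $3$ and height $3$ are universal.

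\end{document}
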